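\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bT}{\mathbf T}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

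\title{Unconditional sharp interface limit of the anisotropic Cahn--Hilliard equation with disparate mobility and inhomogeneous potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the anisotropic Cahn--Hilliard equation with a mobility that vanishes in one pure phase and a space dependent double-well potential, in dimension two or three. Its convergence to the weighted anisotropic Hele-Shaw flow was known under an energy convergence assumption. We remove this assumption. The discrepancy always vanishes, and weak solutions converge, globally in time, to varifold solutions. These obey a weak--strong uniqueness principle, so the phase fields and their energies converge to the classical solution as long as it exists. An example with smooth coefficients and well-prepared data shows that varifold solutions cannot be replaced by $BV$ solutions.
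\end{abstract}

\tableofcontents

\section{Introduction}

The Cahn--Hilliard equation describes two phases separated by a layer of width $\eps$. If the mobility vanishes in one phase, mass moves only through the other, and one expects the one-phase Hele-Shaw flow with surface tension as $\eps\to0$. We study this limit on the torus $\Omega=\R^d/\mathbb Z^d$, $d=2,3$, for the model
\begin{equation}\label{CH}
\partial_tu+\Div j=0,\qquad j=-u\nabla\mu,\qquad
\mu=-\eps\Div A_p(x,\nabla u)+\frac1\eps F_u(x,u).
\end{equation}
Here $A(x,\cdot)$ is the square of a norm and $F(x,u)=K(x)u^2(1-u)^2$. We call $\{u\approx1\}$ the liquid and $\{u\approx0\}$ the vapor. The energy, its density and the \emph{discrepancy} are
\[
E_\eps(u)=\int_\Omega e\,dx,\qquad e=\eps A(x,\nabla u)+\frac1\eps F(x,u),\qquad
\xi=\eps A(x,\nabla u)-\frac1\eps F(x,u).
\]

Elbar and Poiatti \cite[Theorem 2.11]{EP} proved that weak solutions converge to a $BV$ solution of the weighted anisotropic Hele-Shaw flow, \emph{provided} that
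\begin{equation}\label{EC}
\limsup_{\eps\to0}\int_0^TE_\eps(u_\eps(t))\,dt\le\int_0^T\cP(\Omega(t))\,dt,
\end{equation}
where $\cP(\Omega(t))$ is the weighted anisotropic perimeter of the limiting liquid region. They left open whether \eqref{EC} can be dropped at the price of a varifold formulation, and identified the sign of the discrepancy as the obstacle.

We answer this question and clarify the role of \eqref{EC}.
\begin{itemize}
\item Without \eqref{EC}, both signs of the discrepancy vanish, and the limit is a varifold solution on any time interval (Theorems \ref{thm:disc} and \ref{thm:limit}).
\item For smooth coefficients, \eqref{EC} is automatic as long as a classical solution exists, and the limit is that solution (Theorem \ref{thm:ws}).
\item After a collision of interfaces, both \eqref{EC} and the $BV$ formulation can fail (Theorem \ref{thm:counter}).
\end{itemize}
To our knowledge the first two statements are new even for $A=|p|^2/2$ and $K\equiv1$.

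The main tool is the balance of forces. With the pressure $P=u\mu$ and
\[
\bT=e\,I-\eps\nabla u\otimes A_p(x,\nabla u),\qquad \bb=\eps A_x(x,\nabla u)+\frac1\eps F_x(x,u),
\]
one has $\Div\bT=\bb+\mu\nabla u$, so that the law $j=-u\nabla\mu$ reads
\begin{equation}\label{balance}
\nabla P=\Div\bT-\bb-j.
\end{equation}
There are two difficulties. First, the dissipation $\int u|\nabla\mu|^2$ gives no direct control of $\mu$ in the vapor. A supersaturated vapor, with $u\sim\eps^{1/2}$ and $\mu\sim\eps^{-1/2}$, would carry a discrepancy of order one. We exclude it by showing that large positive values of $\mu$ spread into the liquid, where \eqref{balance} forbids them. Second, anisotropic energies have no monotonicity formula. We use instead that a strict Modica inequality makes the stress $\bT-PI$ invertible, and that invertible stresses with controlled divergence cannot concentrate.

\subsection{Literature review}

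\subsubsection{Sharp interface limits}
For constant mobility and isotropic energy, Chen \cite{Chen} obtained varifold solutions of the Mullins--Sekerka flow by proving that the positive part of the discrepancy vanishes. The vanishing of the whole discrepancy for critical points is due to Hutchinson and Tonegawa \cite{HT}, and uses a monotonicity formula. For the mobility $u$, the Hele-Shaw limit was derived formally by Glasner \cite{Glasner}. It was justified under \eqref{EC} by Kroemer and Laux \cite{KL} in the isotropic case, and then in \cite{EP}. These two papers are the closest to ours. Varifold solutions of the isotropic Hele-Shaw flow were constructed by a time discretization in \cite{CL}.

\subsubsection{Anisotropic energies}
The convergence result of \cite{LSU} for the anisotropic Allen--Cahn equation is also conditional. Modica's gradient bound \cite{Modica} has anisotropic versions \cite{CFV,DRP}, and De Rosa and Pigati \cite{DRP} obtain integral limit varifolds for critical points of bounded Morse index. We need the bound in the presence of a free boundary, and prove it by the two-point method of Andrews and Xiong \cite{AX}.

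Gennaioli and Rindler \cite{GR} recently resolved the vanishing mass conjecture by a heat flow argument, which led to the anisotropic Michael--Simon inequality \cite{FT,DGPR}. Our Lemma \ref{lem:conc} is a variant of their equi-integrability theorem for cones, and the heat flow method is theirs. We include a proof because our cone depends on $x$ and our divergence has an unbounded part.

\subsubsection{Weak--strong uniqueness}
The relative entropy for interfaces that we use comes from Fischer and Hensel \cite{FH}, and its anisotropic form from \cite{LSU}. The isotropic two-phase Mullins--Sekerka flow is treated in \cite{FHLS}. For the one-phase flow, the question was pointed out in \cite{HL}. Our proof corrects the relative entropy by the classical pressure and by a weak norm of the difference of the phases.

\subsection*{Contents of the paper}
Section \ref{sec:prelim} contains the definitions and the statements. The four theorems are proved in Sections \ref{sec:disc}--\ref{sec:counter}. The non-concentration lemma is proved in Appendix \ref{app}.

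\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Notation}
Integrals with no domain are over $\Omega$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. We write $a_\pm=\max\{\pm a,0\}$ and $(\nabla X)_{ij}=\partial_jX_i$. The divergence of a matrix is taken by rows. We fix an even mollifier $0\le\varrho\in C_c^\infty(B_1)$, positive on $\overline{B_{1/2}}$, and set $\varrho_r=r^{-d}\varrho(\cdot/r)$. Functions on $\Omega$ are identified with periodic functions on $\R^d$.

\subsection{General assumptions}
We work under the hypotheses of \cite{EP}, where evenness is part of the definition of the Finsler metric.
\begin{enumerate}[label=$(\mathbf{A\arabic*})$]
\item $A\in C^1(\Omega\times\R^d)\cap C^2(\Omega\times(\R^d\setminus\{0\}))$ is positive for $p\ne0$, $A(x,\lambda p)=\lambda^2A(x,p)$ for all $\lambda\in\R$, and $(A_p(x,p)-A_p(x,q))\cdot(p-q)\ge c|p-q|^2$ for some $c>0$.
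\item $F(x,u)=K(x)W(u)$, with $W(u)=u^2(1-u)^2$ and $0<K\in C^1(\Omega)$.
\end{enumerate}

\subsection{Finsler metric, perimeters and varifolds}
Let $\phi^\circ=\sqrt A$ and let $\phi(x,\cdot)$ be the dual norm. Set
\[
\psi(u)=2\int_0^u\sqrt W,\qquad c_0=\psi(1),\qquad \sigma(x,p)=c_0\sqrt{K(x)}\,\phi^\circ(x,p).
\]
For a set $E$ of finite perimeter with inner normal $\nu$, let $\cP(E)=\int_{\partial^*E}\sigma(x,\nu)\,d\cH^{d-1}$. This is $c_0\cP^K_\phi(E)$ in the notation of \cite{EP}.

A \emph{varifold} is a finite nonnegative measure $V$ on $\Omega\times S^{d-1}$, and $\|V\|$ is its marginal on $\Omega$. The varifold of $E$ is $\cH^{d-1}|_{\partial^*E}\otimes\delta_\nu$. The energy and the first variation of $V$ are
\begin{gather}
\cP(V)=\int\sigma\,dV,\qquad \delta V(X)=\int\sigma^X\,dV,\notag\\
\sigma^X(x,p)=\sigma\Div X-(p\otimes\sigma_p):\nabla X+\sigma_x\cdot X.\label{sigmaX}
\end{gather}
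Let $E$ be smooth, let $s$ be its signed distance, positive inside, and let $n=\nabla s$. For a smooth integrand $G(x,p)$ that is positively one-homogeneous in $p$, put $H_G=-\Div(G_p(x,n))$ on $\partial E$. The first variation of $\int_{\partial E}G(x,n)$ along $X$ is $-\int_{\partial E}H_G\,X\cdot n$.

\subsection{Main results}

\begin{definition}\label{def:weak}
A pair $(u,j)$ on $\Omega$ is \emph{admissible} if $0\le u\in H^2(\Omega)$, identity \eqref{balance} holds in distributions, and $\cD:=\int|j|^2/u<\infty$, with $0/0=0$.

A \emph{weak solution} of \eqref{CH} with datum $u_0$ is a time dependent pair, with $u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$, that solves $\partial_tu+\Div j=0$, $u(0)=u_0$, in distributions and, for a.e.\ $t$, is admissible and satisfies
\[
E_\eps(u(t))+\int_0^t\cD(t')\,dt'\le E_\eps(u_0).
\]
\end{definition}

This is \cite[Definition 2.6]{EP}, since $u\mu=\eps\nabla u\cdot A_p+uF_u/\eps-\eps\Div(uA_p)$. We have fixed the signs as dictated by \eqref{CH}; the flux identities are printed there with the opposite sign. Weak solutions exist for every nonnegative $u_0\in H^1(\Omega)$ by \cite[Theorem 2.8]{EP}, in which the normalization of the mass plays no role.

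Nonnegative data $u_{\eps,0}$ are \emph{well prepared} for a set $\Omega_0$ of finite perimeter, with $0<|\Omega_0|<1$, if $u_{\eps,0}\to\chi_{\Omega_0}$ in $L^1$ and $E_\eps(u_{\eps,0})\to\cP(\Omega_0)$.

\begin{definition}
A \emph{classical solution} on $[0,T]$ is a smoothly evolving family of open sets $\bar\Omega(t)$ with nonempty smooth boundaries, together with a function $\bar P$, smooth up to the boundary, such that
\[
\Delta\bar P=0\ \text{ in }\bar\Omega(t),\qquad \bar P=H_\sigma\ \text{ on }\partial\bar\Omega(t),
\]
and the boundary is transported by the velocity $v=-\nabla\bar P$.
\end{definition}

\begin{definition}\label{def:var}
A \emph{varifold solution} with datum $\Omega_0$ consists of $\chi=\chi_{\Omega(t)}\in C([0,T];L^1)$, a flux $j=\chi j\in L^2((0,T)\times\Omega)$, a measurable family of varifolds $V_t$, and a pressure $P\in L^2(0,T;H^{-3})$. We require that $\partial_t\chi+\Div j=0$, that $\chi(0)=\chi_{\Omega_0}$, and that for some constant $C$ and a.e.\ $t$:
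\begin{enumerate}[label=(\roman*)]
\item $D\chi(t)=\int_{S^{d-1}}\nu\,V_t(\cdot,d\nu)$;
\item $\int j\cdot X=-\delta V_t(X)+\langle P(t),\Div X\rangle$ for all $X\in C^\infty(\Omega;\R^d)$;
\item $\limsup_{r\to0}|P(t)*\varrho_r(x)|\le C\,\frac{d\|V_t\|}{dx}(x)$ for a.e.\ $x\notin\Omega(t)$;
\item $\cP(V_t)+\int_0^t\int|j|^2\le\cP(\Omega_0)$.
\end{enumerate}
\end{definition}

A \emph{$BV$ solution} in the sense of \cite{EP} is a pair $(\chi,j)$ that satisfies the transport equation, (iv), and (ii) for divergence-free $X$, with $V_t$ the varifold of $\Omega(t)$.

In (iii), $d\|V_t\|/dx$ is the density of the absolutely continuous part. The condition says that the vapor has zero pressure, up to the diffuse part of $V_t$. Some such condition is needed for uniqueness. Indeed, in the homogeneous isotropic case an annulus at rest satisfies all the other requirements, while the classical solution contracts.

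Our first result is static.

\begin{thm}[Vanishing of the discrepancy]\label{thm:disc}
Let $\eps\to0$, and let $(u_\eps,j_\eps)$ be admissible pairs with $E_\eps(u_\eps)\le E_0$, $\cD_\eps\le\cD_0$ and $m_0\le\int u_\eps\le1-m_0$, where $m_0>0$. Then $\xi_\eps\to0$ in $L^1(\Omega)$, and $P_\eps1_{\{u_\eps\le1/2\}}\to0$ in measure.
\end{thm}

A condition on the mass is necessary, as $u_\eps\equiv\sqrt\eps$ shows when $K\equiv1$.

\begin{thm}[Sharp interface limit]\label{thm:limit}
Let $(u_\eps,j_\eps)$ be weak solutions on $[0,T]$ with data well prepared for $\Omega_0$. Then $\xi_\eps\to0$ in $L^1((0,T)\times\Omega)$. There is a varifold solution with datum $\Omega_0$ such that, along a subsequence,
\begin{gather*}
u_\eps\to\chi\ \text{ in }C([0,T];L^q(\Omega))\ \text{ for }q<4,\qquad j_\eps\rightharpoonup j\ \text{ in }L^1((0,T)\times\Omega),\\
e_\eps\,dx\,dt\overset*\rightharpoonup\int_{S^{d-1}}\sigma(\cdot,\nu)\,V_t(\cdot,d\nu)\,dt.
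\end{gather*}
Moreover, \eqref{EC} holds along this subsequence if and only if $V_t$ is the varifold of $\Omega(t)$ for a.e.\ $t$.
\end{thm}

The last statement recovers the conditional convergence theorem of \cite{EP}.

\begin{thm}[Weak--strong uniqueness and energy convergence]\label{thm:ws}
Let $\sigma$ be smooth for $p\neq0$, and let $\bar\Omega(t)$ be a classical solution on $[0,T]$. For every varifold solution with datum $\bar\Omega(0)$ and a.e.\ $t$, we have $\chi=\chi_{\bar\Omega(t)}$, $j=\chi v$, and $V_t$ is the varifold of $\bar\Omega(t)$.

Consequently, any weak solutions with data well prepared for $\bar\Omega(0)$ satisfy, without passing to a subsequence,
\[
u_\eps\to\chi_{\bar\Omega(\cdot)}\ \text{ in }C([0,T];L^1),\qquad
E_\eps(u_\eps(\cdot))\to\cP(\bar\Omega(\cdot))\ \text{ in }L^1(0,T).
\]
\end{thm}

\begin{thm}[Failure of the $BV$ formulation]\label{thm:counter}
Let $A=|p|^2$. There are a smooth $K>0$, a smooth set $\Omega_0$, a time $T$, and weak solutions $u_{\eps_n}$, $\eps_n\to0$, with data well prepared for $\Omega_0$, such that the following holds. The sequence converges to some $\chi$, \eqref{EC} fails along every subsequence, and there is no flux $j$ for which $(\chi,j)$ is a $BV$ solution.
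\end{thm}

\begin{remark}
We do not prove that $V_t$ is rectifiable after the classical solution has ceased to exist, and we obtain no rate of convergence. The example uses a nonconstant $K$. We do not know whether \eqref{EC} can fail for well-prepared data when $A$ and $K$ are independent of $x$.
\end{remark}

\section{Proof of Theorem \ref{thm:disc}: Vanishing of the discrepancy}\label{sec:disc}

The proof has four parts.
\begin{enumerate}
\item We bound $u$ in $H^2$ and $P$ in weak $L^1$.
\item We show that $\mu_+$ is too small to matter, and that no energy remains near the wells.
\item A blow-up argument gives $\xi\le P_-$ asymptotically.
\item The non-concentration lemma turns this into an equality, which forces both sides to vanish.
\end{enumerate}
We drop the index $\eps$ and set
\begin{gather*}
M=\eps\mu,\qquad f=-\eps^2\Div A_p(x,\nabla u)=M-F_u,\\
\varpi=\min\{u,|u-1|\},\qquad S_\delta=\{\delta\le u\le1-\delta\}.
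\end{gather*}
The energy bound gives
\begin{equation}\label{basic}
\|\varpi\|_2^2+\|\varpi\|_4^4\le C\eps,\qquad |S_\delta|\le C_\delta\eps.
\end{equation}
For small $\eps$, the mass condition then shows that $\{u\le1/2\}$ and $\{u>1/2\}$ both have measure at least $m_0/2$. Note also that $|\bT|+|\bb|\le Ce$ and $\|j\|_1\le\cD^{1/2}$.

\subsection{Step 1: A priori estimates}
In this subsection the constants do not depend on $\cD_0$. Integrals involving $\nabla M$ or $1/u$ are over the open set $\{u>0\}$; recall that $u\in H^2$ is continuous.

\begin{lemma}\label{lem:H2}
We have $M\in H^1_{\rm loc}(\{u>0\})$ and $\int u|\nabla M|^2=\eps^2\cD$. If $g$ is bounded and Lipschitz and $h$ is locally Lipschitz, then
\begin{equation}\label{test}
\int f\,g(M)h(u)=\eps^2\int\big(2A\,g(M)h'(u)+g'(M)h(u)\,A_p\cdot\nabla M\big).
\end{equation}
Moreover,
\begin{equation}\label{H2}
\int f^2+\eps^4\int|D^2u|^2+\eps^4\int\frac{|\nabla u|^4}{u^2}\le C\eps(1+\cD^{2/3}).
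\end{equation}
\end{lemma}

\begin{proof}
By \eqref{balance}, $\nabla(u\mu)=\mu\nabla u-j\in L^{3/2}$. The product rule gives $\nabla\mu=-j/u$ on $\{u>0\}$, which is the first claim. For $\tau>0$, an integration by parts gives
\[
\int\frac{|\nabla u|^4}{(u+\tau)^2}=\int\frac{|\nabla u|^2\Delta u+2D^2u\nabla u\cdot\nabla u}{u+\tau}.
\]
Hence we have the Lions--Villani inequality \cite{LV}
\begin{equation}\label{LV}
\int\frac{|\nabla u|^4}{u^2}\le C\int|D^2u|^2,\qquad\text{so that}\quad
J:=\int\frac{|\nabla u|^2}u\le C\|D^2u\|_2.
\end{equation}
In particular,
\begin{equation}\label{cross}
\int|\nabla u||\nabla M|\le\eps J^{1/2}\cD^{1/2}.
\end{equation}
Let $\theta_\tau(u)=\min\{1,(u/\tau-1)_+\}$. Multiply $f$ by $\theta_\tau(u)g(M)h(u)\in H^1$ and integrate by parts. The term containing $\theta_\tau'$ is bounded by a multiple of $\int_{\{\tau<u<2\tau\}}|\nabla u|^2/u$, which tends to zero with $\tau$. On $\{u=0\}$ we have $A_p(x,\nabla u)=0$ a.e., and hence $f=0$ a.e. This proves \eqref{test}.

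Taking $h=1$ and truncations of $g(M)=M$, we obtain $\int fM\le C\eps^3J^{1/2}\cD^{1/2}$. Since $W''\ge6u^2-C$ and $|W'|\le C(1+u)\sqrt W$, Young's inequality gives
\[
-\int fF_u=-\eps^2\int\big(2AKW''+W'A_p\cdot\nabla K\big)\le C\eps^2\int(A+W)\le C\eps.
\]
Put $N=\eps^2\|D^2u\|_2$. The usual difference quotient estimate for a strongly monotone operator gives $N^2\le C\int f^2+C\eps^4\int|\nabla u|^2$. Therefore
\[
N^2+\int f^2\le C\eps+C\eps^2\cD^{1/2}N^{1/2},
\]
and \eqref{H2} follows from Young's inequality and \eqref{LV}.
\end{proof}

The next lemma says that a pressure is controlled by the forces as soon as it is controlled on a set of positive measure.

\begin{lemma}\label{lem:CZ}
Let $P$ be a distribution on $B_{3r}\subset\R^d$ with $\nabla P=\Div\mathbf S+\bh$, where $\mathbf S$ and $\bh$ are finite measures. Assume that $\limsup_{\rho\to0}|P*\varrho_\rho|\le a$ on a subset of $B_r$ of measure at least $\vartheta|B_r|$. Put $m=|\mathbf S|(B_{3r})+r|\bh|(B_{3r})+ar^d$. Then, for all $\lambda>0$ and $\eta\in C^\infty_c(B_r)$,
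\[
\Big|\Big\{x\in B_r:\sup_{\rho<r}|P*\varrho_\rho(x)|>\lambda\Big\}\Big|\le\frac{C_\vartheta m}\lambda,\qquad
|\langle P,\eta\rangle|\le C_\vartheta\,m\,r\|\nabla\eta\|_\infty.
\]
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Extend $\mathbf S$ and $\bh$ by zero, and let $P'=\Delta^{-1}\Div(\Div\mathbf S+\bh)$ on $\R^d$. Maximal singular integrals are of weak type $(1,1)$ \cite[Ch.~II]{Stein}, and the kernel of $\nabla\Delta^{-1}$ is locally integrable. So $P'$ satisfies the first estimate. By Schauder's estimates, $|\langle P',\eta\rangle|\le Cm\|\eta\|_{C^1}$ for $\eta\in C_c^\infty(B_3)$.

The function $P-P'$ is harmonic in $B_3$, and its gradient $\Div\mathbf S+\bh-\nabla P'$ has norm at most $Cm$ in the dual of $C^2_c(B_3)$. By the mean value property, $P-P'$ differs from a constant $c$ by at most $Cm$ on $B_2$. At some point of the given subset we have $\sup_\rho|P'*\varrho_\rho|\le C_\vartheta m$. Hence $|c|\le C_\vartheta m$, and both estimates follow.
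\end{proof}

On $\{u\le1/2\}$ we have $u^2+u|F_u|\le CF$. Since $P=u(f+F_u)/\eps$, estimate \eqref{H2} gives
\begin{equation}\label{Pvapor}
\int_{\{u\le\delta\}}|P|\le C(1+\cD^{1/2})\Big(\int_{\{u\le\delta\}}e\Big)^{1/2}\qquad(\delta\le1/2).
\end{equation}
We may therefore apply Lemma \ref{lem:CZ} to \eqref{balance} with $r=2$ and $a=C(1+\cD^{1/2})$. Writing $P^*=\sup_{\rho<2}|P*\varrho_\rho|$, we find, for $\lambda>0$ and $\eta\in C^\infty(\Omega)$,
\begin{equation}\label{weakL1}
\lambda\,|\{P^*>\lambda\}|\le C(1+\cD^{1/2}),\qquad
\Big|\int P\eta\Big|\le C(1+\cD^{1/2})\|\eta\|_{C^1}.
\end{equation}

\subsection{Step 2: Upper bound for the chemical potential}
From now on the constants may depend on $\cD_0$.

\begin{proposition}\label{prop:mu}
For small $\eps$,
\[
\int_{\{M\le1\}}M_+^2\le C\eps^{6/5},\qquad \int_{\{M>1\}}M^{4/3}\le C\eps^{7/5},\qquad \int M_+\varpi\le C\eps^{11/10}.
\]
\end{proposition}

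\begin{proof}
Let $\lambda\ge\eps^{3/5}$ and $\tau=c\min\{\lambda,1\}$, with $c$ so small that $F_u\le\lambda/2$ for $0\le u\le\tau$. Use \eqref{test} with
\[
g=\min\{1,(M/\lambda-1)_+\},\qquad h=(1-u/\tau)_+.
\]
Where $gh>0$ we have $f\ge\lambda/2$. Also $J\le C\eps^{-3/2}$, by \eqref{H2} and \eqref{LV}. Hence \eqref{cross} gives
\begin{equation}\label{gh}
\lambda\int gh+\frac{\eps^2}\tau\int_{\{u<\tau\}}g|\nabla u|^2\le\frac{C\eps^{9/4}}\lambda.
\end{equation}
Let $Z=g(1-h^2)$. Since $1-h^2\le C\sqrt{u/\tau}$ and $1-h^2\le 2u/\tau$, the cutoff $\theta_{\tau'}(u)$ with $\tau'\to0$ shows that $Z\in W^{1,1}(\Omega)$. By the Cauchy--Schwarz inequality and \eqref{gh},
\[
\int|\nabla Z|\le\frac C{\lambda\sqrt\tau}\int\sqrt u\,|\nabla M|+\frac2\tau\int gh|\nabla u|
\le\frac{C\eps}{\lambda\sqrt\tau}\Big(1+\frac{\eps^{1/4}}{\lambda^{1/2}}\Big)\le\frac{C\eps^{19/20}}{\lambda\sqrt\tau}.
\]
By \eqref{weakL1}, $|P|\le C$ on a subset of $\{u>1/2\}$ of measure at least $m_0/4$. There $M\le2C\eps\le\lambda$, so $Z=0$. As $d\le3$, the Sobolev--Poincar\'e inequality gives $\|Z\|_{3/2}\le C\|\nabla Z\|_1$.

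On $\{M\ge2\lambda\}$ we have $g=1$, so $Z\ge1/2$ or $gh\ge1/2$. Thus
\[
|\{M\ge2\lambda\}|\le C\eps^{57/40}\lambda^{-3/2}\tau^{-3/4}+C\eps^{9/4}\lambda^{-2}
\le C\eps^{7/5}\max\{\lambda^{-9/4},\lambda^{-3/2}\}.
\]
Integrating in $\lambda$, we get $\int_{\{M\le1\}}M_+^2\le C\eps^{6/5}+C\eps^{7/5-3/20}$ and the second bound. The third follows from these two, H\"older's inequality and \eqref{basic}.
\end{proof}

Set $\Lambda=\eps^{-4/5}$ and write
\[
P=P_1+P_2-P_3,\qquad P_2=P_+1_{\{M>1\}\cup\{u>2\}},\qquad P_3=P_-1_{\{P_->\Lambda\}}.
\]

\begin{lemma}\label{lem:split}
We have $\|P_1\|_2^2\le C\Lambda$, $\|P_2\|_1\to0$ and $\|P_3\|_1\le C$. Moreover, for $0<\delta<1/4$,
\begin{equation}\label{wells}
\limsup_{\eps\to0}\int_{\Omega\setminus S_\delta}e\le C\delta.
\end{equation}
\end{lemma}

\begin{proof}
Proposition \ref{prop:mu} gives $\|(P_1)_+\|_2^2\le C\eps^{6/5-2}=C\Lambda$, and
\[
\int P_2\le\frac2\eps\int_{\{M>1\}}M+\frac2\eps\int M_+\varpi\to0.
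\]
The weak bound in \eqref{weakL1} gives $\|(P_1)_-\|_2^2\le C\Lambda$.

For $P_3$ we use the reverse maximal inequality, as in \cite{Stein69}. By \eqref{weakL1} with $\eta=1$, we have $\int P_-\le\int P_++C\le\Lambda$ for small $\eps$. The Calder\'on--Zygmund decomposition of $P_-$ at height $\Lambda$ then yields
\[
\int P_3\le2^d\Lambda\,|\{(P_-)^*>c\Lambda\}|.
\]
Now $(P_-)^*\le P^*+((P_1)_+)^*+P_2^*$. By \eqref{weakL1} and the maximal inequalities in $L^2$ and $L^1$, the last measure is at most $C/\Lambda$.

To prove \eqref{wells}, take $g=1$ in \eqref{test}, with
\[
h(u)=\min\{u,4\delta(\tfrac12-u)_+\}+\max\{u-1,-4\delta(u-\tfrac12)_+\}.
\]
Everywhere $h'\ge-4\delta$, $hW'\ge0$ and $|h|\le\varpi$. Outside $[\delta,1-\delta]$, $h'=1$ and $hW'\ge W$. Hence
\[
\int_{\Omega\setminus S_\delta}e\le8\delta E_0+\int\mu h.
\]
The function $h$ is negative only on $(1/2,1)$. There $|h|\le2\delta$ and $\mu_-\le2P_-$. Therefore
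\[
\int\mu h\le\frac1\eps\int M_+\varpi+4\delta\|P_3\|_1+2\|P_1\|_2\|\varpi\|_2\le C\eps^{1/10}+C\delta.\qedhere
\]
\end{proof}

By \eqref{Pvapor}, \eqref{wells} and \eqref{basic}, $P1_{\{u\le1/2\}}\to0$ in measure. It remains to treat the discrepancy on $S_\delta$.

\subsection{Step 3: Blow-up and Modica's inequality}

\begin{lemma}\label{lem:blow}
Let $Y_\eps\subset S_\delta$ satisfy $|Y_\eps|\ge c\eps$, and let $r_\eps\ge0$ satisfy $\int r_\eps=o(\eps)$. Along a subsequence there are points $x_\eps\in Y_\eps$ converging to some $x_0$, a number $M_0\le0$, and $U\in C^1(\R^d;[0,1])$ with the following properties. Let $U_\eps(y)=u(x_\eps+\eps y)$ and $M_\eps(y)=M(x_\eps+\eps y)$.
\begin{enumerate}[label=(\alph*)]
\item Locally in $\{U>0\}$, $U_\eps\to U$ uniformly and in $H^1$, $M_\eps\to M_0$ in $L^2$, and $r_\eps(x_\eps+\eps\,\cdot)\to0$ in $L^1$.
\item $(u,\eps\nabla u,M)(x_\eps)\to(U(0),\nabla U(0),M_0)$.
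\item $A(x_0,\nabla U)\le\Phi(U)$ in $\R^d$, where $\Phi(z)=F(x_0,z)-M_0z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Compactness.} Set
\[
a_\eps=\eps e+\eps^4|D^2u|^2,\qquad b_\eps=\eps^2u|\nabla M|^2+\min\{M_+^2,M_+^{4/3}\}+r_\eps.
\]
Then $\int a_\eps\le C\eps$ and $\int b_\eps=o(\eps)$. By the weak maximal inequality, we can choose $x_\eps\in Y_\eps$ at which the Hardy--Littlewood maximal function of $a_\eps$ is bounded and that of $b_\eps$ tends to zero. We also take $x_\eps$ to be a Lebesgue point of $\nabla u$ and $M$. For all $R>0$,
\begin{equation}\label{growth}
\int_{B_R}\big(|D^2U_\eps|^2+|\nabla U_\eps|^2+W(U_\eps)\big)\le CR^d,\qquad
\int_{B_R}U_\eps|\nabla M_\eps|^2\le o(1)R^d.
\end{equation}
Along a subsequence, $U_\eps\to\tilde U$ weakly in $H^2_{\rm loc}$, hence locally uniformly and in $H^1_{\rm loc}$. From now on $A$ and $F$ are frozen at $x_0$. Then $M_\eps$ converges weakly in $L^2_{\rm loc}$ to $-\Div A_p(\nabla\tilde U)+F_u(\tilde U)$, and this limit is nonpositive by the choice of $x_\eps$.

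Let $O$ be the component of $\{\tilde U>0\}$ that contains the origin. By \eqref{growth}, $M_\eps$ converges in $L^2_{\rm loc}(O)$ to a constant $M_0\le0$. Put $U=\tilde U1_O$. This gives (a).

Applying \eqref{LV} to $\eta^2\tilde U$, with $\eta$ a cutoff, we see that $|\nabla\tilde U|^2/\tilde U\in L^1_{\rm loc}$. So we may test with $\varphi\,\theta_\tau(\tilde U)1_O$ and let $\tau\to0$, as in Lemma \ref{lem:H2}. We obtain
\begin{equation}\label{limiteq}
\Div A_p(\nabla U)=\Phi'(U)1_{\{U>0\}}\qquad\text{in }\R^d.
\end{equation}
For $z\ge1$ we have $\Phi'(z)\ge c(z-1)$. Test \eqref{limiteq} with $(U-1)_+e^{-\kappa|y|}$, which is allowed by \eqref{growth}. For small $\kappa>0$ this gives $U\le1$. The right-hand side of \eqref{limiteq} is thus bounded. By interior regularity for such equations \cite{Tolksdorf}, $U$ is bounded in $C^{1,\alpha}(\R^d)$.

For small $R$, Poincar\'e's inequality on dyadic balls and \eqref{growth} show that $\nabla U_\eps(0)$ and $M_\eps(0)$ differ from the averages of $\nabla U_\eps$ and $M_\eps$ over $B_R$ by at most $CR$. This proves (b).

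\emph{Proof of (c).} Note that $\Phi\ge0$ on $[0,1]$ and $\Phi(0)=0$. For $0<\eta<1$, solve
\[
\Phi_\eta'(z)=\Phi'(z)+\eta(1-z)\sqrt{\Phi_\eta(z)},\qquad\Phi_\eta(0)=\eta.
\]
Then $\Phi+\eta\le\Phi_\eta\le\Phi+C\eta$ on $[0,1]$. The bounded $C^1$ function $w=\int_0^U\Phi_\eta^{-1/2}$ satisfies
\begin{equation}\label{weq}
\Div A_p(\nabla w)=\frac{\Phi'(U)-\Phi_\eta'(U)A(\nabla w)}{\sqrt{\Phi_\eta(U)}}\qquad\text{in }\{U>0\}.
\end{equation}
The right-hand side is continuous, and equals $\eta(U-1)$ wherever $A(\nabla w)=1$.

Suppose that $w(y_1)-w(y_2)-\phi(y_1-y_2)$ has a positive supremum. The $C^{1,\alpha}$ bound and the equation in $\{U>0\}$ are preserved under limits of translates. Replacing $U$ by such a limit, we may assume that the supremum is attained at $(y_1,y_2)$. Then $U(y_1)>U(y_2)$, and
\[
\nabla w(y_1)=\nabla w(y_2)=\nabla\phi(y_1-y_2),\qquad A(\nabla w(y_i))=1.
\]
In particular $y_2$ is not a minimum point of $U$, so $U(y_2)>0$.

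The function $\tilde w(y)=w(y_1+y)-w(y_2+y)$ has a maximum at $0$. Subtracting the equations \eqref{weq} near $y_1$ and near $y_2$, we get $\Div(\mathbf a\nabla\tilde w)>0$ near $0$, with $\mathbf a$ bounded and uniformly elliptic. This contradicts the strong maximum principle.

Hence $w$ is $1$-Lipschitz for the norm $\phi$. That is, $A(\nabla w)\le1$, or $A(\nabla U)\le\Phi_\eta(U)$. Let $\eta\to0$.
\end{proof}

We have $\eps(\xi-P_-)=\eps^2A-F-uM_-$. By (b) and (c), the set $\{x\in S_\delta:\eps(\xi-P_-)>\kappa\}$ has measure $o(\eps)$ for each $\kappa>0$. By \eqref{H2},
\begin{equation}\label{L2}
\int_{S_\delta}\big((\eps\xi)^2+M^2\big)\le C\eps.
\end{equation}
Together with $|S_\delta|\le C_\delta\eps$ and the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{onesided}
\int_{S_\delta}(\xi-P_-)_+\to0\qquad\text{for every }\delta>0.
\end{equation}

\subsection{Step 4: Non-concentration and conclusion}
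For a $d\times d$ matrix $Q$ define
\[
\fm(x,Q)=\min\{\phi^\circ_p(x,v)\cdot Qv:\ \phi^\circ(x,v)=1\}.
\]
This function is continuous, and it is concave and positively one-homogeneous in $Q$. It satisfies $|Qv|\ge c\,\fm(x,Q)|v|$ for all $v$. Since $\phi^\circ$ is an even norm, $|\phi^\circ_p(x,v)\cdot p|\le\phi^\circ(x,p)$. Hence, if $\phi^\circ(x,v)=1$ and $\nabla u\neq0$,
\[
\phi^\circ_p(v)\cdot(\nabla u\otimes A_p)v=2\phi^\circ(\nabla u)\,\big(\phi^\circ_p(v)\cdot\nabla u\big)\big(\phi^\circ_p(\nabla u)\cdot v\big)\le2A(x,\nabla u),
\]
with equality when $v$ is parallel to $\nabla u$. Therefore
\begin{equation}\label{mT}
\fm(x,\bT+\lambda I)=\lambda-\xi\qquad(\lambda\in\R).
\end{equation}

The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:conc}
Let $\Lambda_\eps\to\infty$ and $\Lambda'_\eps/\Lambda_\eps\to\infty$. Let $\Sigma_\eps$ be bounded in $L^1(\Omega;\R^{d\times d})$, with
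\[
\Div\Sigma_\eps=\bh_\eps+\bk_\eps,\qquad\|\bh_\eps\|_1\le C,\qquad\|\bk_\eps\|^2_{H^{-1}}\le C\Lambda_\eps.
\]
If $\int\fm(x,\Sigma_\eps)_-\to0$, then $\int_{\{|\Sigma_\eps|\ge\Lambda_\eps'\}}\fm(x,\Sigma_\eps)_+\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Let $\Sigma=\bT+(P_3-P_2)I$ and $\Lambda'=\eps^{-9/10}$. By \eqref{balance}, $\Div\Sigma=\bb+j+\nabla P_1$, so Lemma \ref{lem:split} provides the bounds required in Lemma \ref{lem:conc}.

By \eqref{mT}, $\fm(x,\Sigma)=P_3-P_2-\xi$. This differs from $P_--\xi$ by at most $P_2+\Lambda$, whose integral over $S_\delta$ tends to zero. Outside $S_\delta$ it is at least $-e-P_2$. Thus \eqref{onesided} and \eqref{wells} give $\int\fm(x,\Sigma)_-\to0$, and Lemma \ref{lem:conc} applies. The set $S_\delta\cap\{|\Sigma|<\Lambda'\}$ contributes at most $C_\delta\eps\Lambda'\to0$ to $\int|\fm(x,\Sigma)|$. Hence
\begin{equation}\label{equality}
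\int_{S_\delta}|\xi-P_-|\to0\qquad\text{for every }\delta>0.
\end{equation}
This remains true with $\delta=\delta_\eps$, if $\delta_\eps\to0$ slowly enough.

Fix $\delta,\kappa>0$, and suppose that $Y_\eps=S_\delta\cap\{M<-\kappa\}$ has measure at least $c\eps$ along a subsequence. Apply Lemma \ref{lem:blow} with $r_\eps=\eps|\xi-P_-|1_{S_{\delta_\eps}}$. Then $M_0\le-\kappa$, and $A(x_0,\nabla U)=\Phi(U)$ on $\{0<U<1\}$. So $|\nabla U|\ge c'>0$ on $\{\delta\le U<1\}$. Along an integral curve of $\nabla U$ starting at the origin, $U$ reaches the value $1$ in finite time, at a point where $|\nabla U|\ge c'$. This is impossible, since $U\le1$.

Thus $|Y_\eps|=o(\eps)$ for all $\kappa>0$, and \eqref{L2} gives $\int_{S_\delta}P_-\to0$. By \eqref{equality} and \eqref{wells}, $\limsup\int|\xi|\le C\delta$ for every small $\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}: Sharp interface limit}

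\subsection{Step 1: Compactness}
This step is as in \cite{KL,EP}. Mass is conserved, and there is $E_0$ with $E_\eps(u_\eps(t))\le E_0$ and $\int_0^T\cD_\eps\le E_0$. Let $w_\eps=\psi(u_\eps)/c_0$. Then
\[
\sigma(x,\nabla w_\eps)=2\sqrt{AF}\le e_\eps,\qquad |u_\eps-w_\eps|\le C\big(\sqrt{W(u_\eps)}+W(u_\eps)\big).
\]
So $w_\eps(t)$ is bounded in $BV$ and $\|u_\eps(t)-w_\eps(t)\|_1\le C\sqrt\eps$. By the continuity equation, $u_\eps$ is uniformly $\frac12$-H\"older continuous with values in $(C^1)^*$. Interpolation and the Arzel\`a--Ascoli theorem give $u_\eps,w_\eps\to\chi$ in $C([0,T];L^1)$ along a subsequence, with $\chi\in\{0,1\}$. The $L^4$ bound on $u_\eps$ gives the convergence in $L^q$ for $q<4$.

We may assume that $j_\eps/\sqrt{u_\eps}\rightharpoonup\tilde j$ in $L^2$. Then $j_\eps\rightharpoonup j:=\chi\tilde j$ in $L^1$, and the continuity equation passes to the limit. Since $j_\eps$ is bounded in $L^2(0,T;L^{8/5})$, we may also assume that $|j_\eps|\rightharpoonup\kappa$ in $L^1$ for some function $\kappa$. By \eqref{weakL1}, we may assume that $P_\eps\rightharpoonup P$ in $L^2(0,T;H^{-3})$.

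Finally, let $V^\eps_t=|\nabla w_\eps|\,dx\otimes\delta_{\nabla w_\eps/|\nabla w_\eps|}$. These varifolds have uniformly bounded mass. Along a subsequence they converge to some $V_t$, when tested with functions in $L^1(0,T;C(\Omega\times S^{d-1}))$. Property (i) of Definition \ref{def:var} follows.

\subsection{Step 2: Convergence}
The set $\{t:\cD_\eps(t)>\cD_0\}$ has measure at most $E_0/\cD_0$, and $\int|\xi_\eps(t)|\le E_0$. On the remaining times we use Theorem \ref{thm:disc} and dominated convergence. Letting $\cD_0\to\infty$, we get $\xi_\eps\to0$ in $L^1((0,T)\times\Omega)$.

Both $\eps A$ and $F/\eps$ differ from $\frac12\sigma(x,\nabla w_\eps)$ by at most $|\xi_\eps|$. We have $2\sigma_x/\sigma=A_x/A+\nabla K/K$ and $2\sigma_p/\sigma=A_p/A$. By homogeneity it follows that
\[
|e_\eps-\sigma(x,\nabla w_\eps)|\le|\xi_\eps|,\qquad
\big|\bT_\eps:\nabla X+\bb_\eps\cdot X-\sigma^X(x,\nabla w_\eps)\big|\le C\|X\|_{C^1}|\xi_\eps|.
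\]
The first inequality identifies the limit of $e_\eps$. Property (iv) then follows by averaging the energy inequality in time and using weak lower semicontinuity. The second inequality lets us pass to the limit in \eqref{balance}, which gives (ii).

By (i) and Jensen's inequality, $\cP(V_t)\ge\cP(\Omega(t))$. As the unit ball of $\sigma(x,\cdot)$ is strictly convex, equality holds only for the varifold of $\Omega(t)$. This proves the statement on \eqref{EC}.

\subsection{Step 3: The pressure in the vapor}
Fix a ball $B_r(x)$ with $r<1/8$. Let $\mathcal T$ be the set of times at which $|\Omega(t)\cap B_r(x)|<|B_r|/2$, and set
\[
R_\eps(t)=\Big(|P_\eps(t)*\varrho_r(x)|-C_1r^{-d}\int_{B_{3r}(x)}(e_\eps+r|j_\eps|)\Big)_+.
\]
Let $t\in\mathcal T$, and consider a subsequence along which $\cD_\eps(t)$ is bounded. By Theorem \ref{thm:disc}, $|P_\eps(t)|\le o(1)$ on a quarter of $B_r(x)$. Lemma \ref{lem:CZ} gives $R_\eps(t)\to0$, for a constant $C_1$ that depends only on $A$, $K$ and $\varrho$. By \eqref{weakL1}, $R_\eps\le C_r(1+\cD_\eps^{1/2})$. Splitting the times as in Step 2, we get $R_\eps\to0$ in $L^1(\mathcal T)$. Hence, for a.e.\ $t\in\mathcal T$,
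\[
|P(t)*\varrho_r(x)|\le Cr^{-d}\Big(\|V_t\|(\overline{B_{3r}(x)})+r\int_{B_{3r}(x)}\kappa(t)\Big).
\]
Use this for all rational $x$ and $r$. By continuity, for a.e.\ $t$ the inequality holds, with $B_{4r}$ on the right, for every small ball in which $\Omega(t)$ occupies less than half of the volume. Letting $r\to0$ at a.e.\ $x\notin\Omega(t)$ gives (iii). \qed

\section{Proof of Theorem \ref{thm:ws}: Weak--strong uniqueness}

All constants in this section may depend on the two solutions, but not on $t$.

\subsection{Step 1: The error functionals}
Let $\bar\chi=\chi_{\bar\Omega(t)}$ and $\Gamma=\partial\bar\Omega(t)$, and let $\bar V$ be the varifold of $\bar\Omega(t)$. Choose $s_0>0$ such that the signed distance $s$ is smooth on $\{|s|<2s_0\}$. Put $\sd=\min\{|s|,s_0\}$. Let $n$ be a smooth field with $|n|\le1$ that equals $\nabla s$ on $\{|s|\le s_0\}$. Choose $\theta\in C_c^\infty((-s_0,s_0);[0,1])$ with $c\,\sd^2\le1-\theta(s)\le C\sd^2$. Define
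\begin{gather*}
\zeta=\theta(s)\,\sigma_p(x,n),\qquad
\cE=\int(\sigma-\zeta\cdot\nu)\,dV_t,\\
\cB=\int|\chi-\bar\chi|\,\sd,\qquad
\cN=\sup_{\|\varphi\|_{C^1}\le1}\int(\chi-\bar\chi)\varphi.
\end{gather*}
The strong convexity of $\sigma^2$ gives $\sigma(x,\nu)-\sigma_p(x,n)\cdot\nu\ge c|\nu-n|^2$ for unit vectors $\nu$ and $n$. Hence
\begin{equation}\label{coercive}
\sigma(x,\nu)-\zeta\cdot\nu\ge c\,(|\nu-n|^2+\sd^2).
\end{equation}
Let $\fe$ be the marginal on $\Omega$ of $(\sigma-\zeta\cdot\nu)V_t$, so that $\fe(\Omega)=\cE$. Let $\nu_\chi$ be the inner normal of $\Omega(t)$. By (i) and Jensen's inequality,
\begin{equation}\label{coerciveBV}
(|\nu_\chi-n|^2+\sd^2)\,|D\chi|\le C\fe.
\end{equation}

\begin{lemma}\label{lem:interp}
For all small $\ell>0$ we have $\cB\le C\ell\,\cE+C_\ell\,\cN^2$, with $C$ independent of $\ell$.
\end{lemma}

\begin{proof}
Since $\cB$ is bounded, we may assume that $\cN$ is small in terms of $\ell$. Let $g=\chi-\bar\chi$.

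\emph{Away from $\Gamma$.} Cover $\{|s|\ge\ell\}$ with bounded overlap by balls $B'$ of radius $\ell^3$ centered in this set. On the double of $B'$, $\bar\chi$ is constant and $g$ has a sign. So $\int_{B'}|g|\le C_\ell\cN\le|B'|/2$. The relative isoperimetric inequality and \eqref{coerciveBV} give $\int_{B'}|g|\le C\ell^3|D\chi|(B')\le C\ell\,\fe(B')$. Thus $\int_{\{|s|\ge\ell\}}|g|\le C\ell\,\cE$.

\emph{Near $\Gamma$.} Use tubular coordinates $(y,s)\in\Gamma\times(-2\ell,2\ell)$. Let $\eta\in C_c^\infty((-2\ell,2\ell);[0,1])$ equal $1$ on $[-\ell,\ell]$, and set
\[
h(y)=\int\eta(s)g(y,s)\,ds,\qquad\text{so that }|h|\le4\ell.
\]
If $\chi(y,\cdot)$ is nondecreasing, then $\int_{-\ell}^\ell|g||s|\,ds\le h(y)^2/2$. Each of the other fibers contains a jump with $\nu_\chi\cdot n<0$. By slicing and \eqref{coerciveBV}, they form a subset of $\Gamma$ of measure at most $C\cE$. Therefore
\begin{equation}\label{near}
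\int_{\{|s|<\ell\}}|g||s|\le C\ell^2\cE+C\int_\Gamma h^2.
\end{equation}

Cover $\Gamma$ with bounded overlap by geodesic discs $Q$ of radius $\ell$, and let $Z=Q\times(-2\ell,2\ell)$. An integration by parts along the fibers gives $\int_Zn\cdot D\chi\le C|Q|$. Since $1=\nu_\chi\cdot n+|\nu_\chi-n|^2/2$, we get $|D\chi|(Z)\le C|Q|+C\fe(Z)$.

If $\fe(Z)\ge|Q|$, then $\int_Qh^2\le C\ell^2\fe(Z)$. Otherwise,
\[
|Dh|(Q)\le C\int_Z|\nu_\chi-n|\,d|D\chi|\le C\big(|Q|\,\fe(Z)\big)^{1/2}.
\]
Let $h_Q$ be an average of $h$ against a smooth bump function supported in $Q$. It is the integral of $g$ against a smooth function, so $|h_Q|\le C_\ell\cN$. As $d-1\le2$, the Sobolev--Poincar\'e inequality gives
\[
\int_Q|h-h_Q|^2\le C\ell^{3-d}|Dh|(Q)^2\le C\ell^2\fe(Z).
\]
Summing over $Q$ and inserting in \eqref{near} concludes the proof.
\end{proof}

\subsection{Step 2: The relative energy inequality}
Extend $\bar P$ smoothly to $[0,T]\times\Omega$, and let $v=-\nabla\bar P$ everywhere. Solve $\Div(bn)=-\Div v$ along the normal lines, with $b=0$ on $\Gamma$. Then $b=0$ on the liquid side. Adding a cutoff of $bn$ to $v$, we obtain a smooth field $X$ with
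\begin{equation}\label{fieldX}
|X-v|\le C\,\sd\,(1-\bar\chi),\qquad \Div X=0\ \text{ on }\{s>-s_0/2\}.
\end{equation}
Define
\[
\cR=\int\chi|j-v|^2,\qquad \cG=\cP(V_t)-\cP(\bar\Omega(t))-\int\bar P(\chi-\bar\chi).
\]
By (i), $\cG=\cE-\int(\chi-\bar\chi)(\Div\zeta+\bar P)$. On $\Gamma$ we have $\Div\zeta=-H_\sigma=-\bar P$, and so
\begin{equation}\label{GE}
|\cG-\cE|\le C\cB.
\end{equation}

For the classical solution, $\frac d{dt}\cP(\bar\Omega(t))=\delta\bar V(X)=-\int\bar\chi|v|^2$. Combine this with (iv) and with the two transport equations tested by $\bar P$. For a.e.\ $t$ we obtain
\[
\cG(t)\le\int_0^t\Big(-\cR+\int\chi|v|^2-\int j\cdot v-\int(\chi-\bar\chi)\partial_t\bar P\Big)dt'.
\]
We write $j\cdot v=j\cdot X-j\cdot(X-v)$ and use (ii). This gives
\begin{equation}\label{REI}
\cG(t)+\int_0^t\cR\le\int_0^t(I_1+I_2+I_3),
\end{equation}
where
\begin{gather*}
I_1=\int j\cdot(X-v),\qquad I_2=-\langle P,\Div X\rangle,\\
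I_3=\delta V_t(X)-\delta\bar V(X)+\int(\chi-\bar\chi)(|v|^2-\partial_t\bar P).
\end{gather*}

\emph{Estimate of $I_1$.} By \eqref{fieldX} and Young's inequality, $I_1\le\frac14\cR+C\cB$.

\emph{Estimate of $I_2$.} Cover the support of $\Div X$ by a bounded number of balls $B_r$, $r=s_0/16$, with $B_{3r}\subset\{s\le-s_0/4\}$. For such a ball, $\|V_t\|(B_{3r})\le C\cE$ and $\int_{B_r}\chi\le C\cN$. Assume that $\cN\le c_*$, where $c_*>0$ is so small that $\Omega(t)$ occupies at most half of each $B_r$.

By (iii) and Chebyshev's inequality, $\limsup_{\rho\to0}|P*\varrho_\rho|\le C\cE$ on a quarter of $B_r$. By (ii), $\nabla P=\Div\mathbf S+\bh$ with $|\mathbf S|+|\bh|\le C\|V_t\|+|j|\,dx$. Lemma \ref{lem:CZ} and a partition of unity give
\[
I_2\le C\cE+C\int_{\{s\le-s_0/4\}}|j|\le\tfrac14\cR+C(\cE+\cB).
\]

\emph{Estimate of $I_3$.} Let $G=\sigma^X$, as in \eqref{sigmaX}. It is one-homogeneous in $p$, so $G(x,n)=G_p(x,n)\cdot n$. By Taylor's formula,
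\[
|G(x,\nu)-\theta(s)G_p(x,n)\cdot\nu|\le C(|\nu-n|^2+\sd^2).
\]
Put $Y=\Div(\theta(s)G_p(x,n))$. By \eqref{coercive} and (i),
\[
I_3\le C\cE+\int(\chi-\bar\chi)\big(|v|^2-\partial_t\bar P-Y\big).
\]
We claim that the last factor vanishes on $\Gamma$. Let $\Psi_\tau$ be the flow of $X$ from time $t$ to time $t+\tau$. It maps $\bar\Omega(t)$ onto $\bar\Omega(t+\tau)$. The pull-back of the integrand $\sigma$ is
\[
\sigma_\tau(x,p)=\det\nabla\Psi_\tau\;\sigma\big(\Psi_\tau(x),(\nabla\Psi_\tau)^{-T}p\big),\qquad\text{and}\qquad \partial_\tau\sigma_\tau|_{\tau=0}=G.
\]
Near $\Gamma$ we have $\det\nabla\Psi_\tau=1$ for small $\tau$. Comparing first variations, we find $H_{\sigma_\tau}(x)=\bar P(t+\tau,\Psi_\tau(x))$ on $\Gamma$. The curvature of $\Gamma$ is linear in the integrand, so differentiation at $\tau=0$ gives
\[
-Y=H_G=\partial_t\bar P+v\cdot\nabla\bar P=\partial_t\bar P-|v|^2\qquad\text{on }\Gamma.
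\]
This proves the claim, and hence $I_3\le C(\cE+\cB)$.

\subsection{Step 3: Conclusion}
We have $\partial_t(\chi-\bar\chi)+\Div((\chi-\bar\chi)v)=-\Div(\chi(j-v))$. Testing with solutions of $\partial_t\varphi+v\cdot\nabla\varphi=0$, we get
\[
\cN(t)\le Cy(t),\qquad y(t):=\int_0^t\cR^{1/2}.
\]
The function $\cN$ is continuous and vanishes at $0$. Let $[0,t_1]$ be the largest subinterval of $[0,T]$ starting at $0$ on which $\cN\le c_*$. By \eqref{GE} and Lemma \ref{lem:interp} with a small fixed $\ell$, we have $\cE\le2\cG+Cy^2$ and $\cB\le\cE+Cy^2$. So \eqref{REI} gives, for a.e.\ $t\le t_1$,
\[
\cE(t)+y(t)^2+\int_0^t\cR\le Cy(t)^2+C\int_0^t(\cE+y^2).
\]
Now $Cy(t)^2=2C\int_0^ty\cR^{1/2}\le\frac12\int_0^t\cR+C'\int_0^ty^2$. Gronwall's lemma yields $\cE=y=0$ a.e.\ on $[0,t_1]$. Hence $\cN=0$ there, and $t_1=T$. Thus $\chi=\bar\chi$ and $j=\chi v$. By \eqref{coercive} and (i), $V_t=\bar V$.

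Theorem \ref{thm:limit} now shows that the whole family $u_\eps$ converges, and that $\int_0^TE_\eps(u_\eps)\to\int_0^T\cP(\bar\Omega(t))$. For a.e.\ $t$ we also have $\liminf E_\eps(u_\eps(t))\ge\cP(\bar\Omega(t))$, by lower semicontinuity of $\int\sigma(x,\nabla w_\eps)$. Together these give the convergence of the energies in $L^1(0,T)$. \qed

\section{Proof of Theorem \ref{thm:counter}: Formation of a hidden interface}\label{sec:counter}

We let one liquid slab catch up with another, in such a way that their velocities agree from the moment of contact.

Let $T=\ell=1/10$, and let $0\le\beta\in C_c^\infty((0,\ell/2))$ be nonzero. Choose a smooth positive periodic function $k$ with
\[
k'=-\tfrac\ell2(1+\beta)\qquad\text{on }[0,1/2].
\]
Take $K=k(x_1)^2/c_0^2$, so that $\sigma=k(x_1)|p|$. The slab $\{a<x_1<a+\ell\}$ has $H_\sigma=-k'(a)$ on its left face and $H_\sigma=k'(a+\ell)$ on its right face. With an affine pressure, it is a classical solution if
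\[
\dot a=-\big(k'(a)+k'(a+\ell)\big)/\ell.
\]
The solution with $a(0)=0$ satisfies $\dot a=1+\beta(a)/2$ on $[0,T]$. So $a(t)-t$ is nondecreasing, and for $t\ge\ell/2$ it equals a constant $\gamma\in(0,\ell/2)$. For $0\le\delta\le\ell$ define
\[
\Omega^\delta(t)=\{a(t)<x_1<a(t)+\ell\}\cup\{\ell<x_1-t-\gamma-\delta<2\ell\}.
\]
Both slabs stay in $\{0\le x_1\le1/2\}$, and the second one solves the same law, with speed $1$. The gap between them is at least $\delta$. Hence $\Omega^\delta$ is a classical solution on $[0,T]$ for each $\delta>0$. The set $\Omega_0=\Omega^0(0)$ is smooth, because its gap is $\gamma>0$.

For $\delta=1/n$, take well-prepared data for $\Omega^\delta(0)$, for instance a recovery sequence \cite{Bouchitte}, and corresponding weak solutions. By Theorem \ref{thm:ws} we can choose $\eps_n\to0$ such that the following four errors are at most $1/n$: those of the initial datum in $L^1$, of the initial energy, of the solution in $C([0,T];L^1)$, and of the energy in $L^1(0,T)$.

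The resulting data are well prepared for $\Omega_0$, and $u_{\eps_n}\to\chi=\chi_{\Omega^0(t)}$. For $t\ge\ell/2$, the set $\Omega^0(t)$ is, up to a null set, the single slab $\{a(t)<x_1<a(t)+2\ell\}$. Therefore
\[
E_{\eps_n}(u_{\eps_n}(t))\to\cP(\Omega^0(t))+2k(a(t)+\ell)\,1_{\{t\ge\ell/2\}}\qquad\text{in }L^1(0,T),
\]
and \eqref{EC} fails along every subsequence.

Suppose that $(\chi,j)$ is a $BV$ solution. Test the transport equation with a function equal to $x_1$ on $\{0\le x_1\le1/2\}$. This gives $\int j\cdot e_1=2\ell$ for a.e.\ $t>\ell/2$. On the other hand, the divergence-free field $X=e_1$ in (ii) gives
\[
\int j\cdot e_1=-k'(a(t))-k'(a(t)+2\ell)=\ell.
\]
This is a contradiction. The missing amount is the force on the hidden double interface. \qed

\appendix
\section{Proof of Lemma \ref{lem:conc}}\label{app}

We first freeze $x=x_0$ and prove that, under the bounds on $\Sigma_\eps$, $\bh_\eps$ and $\bk_\eps$ alone,
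\begin{equation}\label{frozen}
\limsup_{\eps\to0}\int_{\{|\Sigma_\eps|\ge\Lambda_\eps'\}}(g_\eps)_+\le\limsup_{\eps\to0}\int(g_\eps)_-,\qquad g_\eps=\fm(x_0,\Sigma_\eps).
\end{equation}
We drop the index $\eps$. As in \cite{GR}, we regularize by the heat flow and work with quotients. For $0<s\le1$ set
\[
\rho=e^{s\Delta}(1+|\Sigma|),\qquad Q=\frac{e^{s\Delta}\Sigma}\rho,\qquad q=\frac{e^{s\Delta}g}\rho,\qquad Y=(Q,q),\qquad l=\log\rho.
\]
Then $\rho\ge1$ and $|Y|\le C$. By Jensen's inequality, $q\le\fm(x_0,Q)$.

For a smooth function $\Psi(Y,l)$, the quantity $\rho\Psi$ is a function of the solutions $\rho$ and $\rho Y$ of the heat equation. Computing its Hessian in these variables gives
\begin{equation}\label{bellman}
-\frac d{ds}\int\rho\Psi=\sum_i\int\rho\Big(\Psi_{YY}[\partial_iY,\partial_iY]+2\Psi_{Yl}\cdot\partial_iY\,\partial_il+(\Psi_{ll}+\Psi_l)(\partial_il)^2\Big).
\end{equation}
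The choice $\Psi=|Y|^2$ yields $\int_0^1\int\rho|\nabla Y|^2\le C$.

Fix $\delta>0$ and let $\mathcal O=\{(s,x):q\ge\delta,\ \rho\ge\Lambda\}$. We have
\[
\rho\,(Q\nabla l+\Div Q)=e^{s\Delta}\bh+e^{s\Delta}\bk,
\]
and $|Q\nabla l|\ge c\delta|\nabla l|$ on $\mathcal O$. By Young's inequality,
\[
\rho|\nabla l|^2\le C_\delta\Big(\rho|\nabla Y|^2+\frac{|e^{s\Delta}\bk|^2}\Lambda+|e^{s\Delta}\bh||\nabla l|\Big)\qquad\text{on }\mathcal O.
\]
Here $\int_0^1\|e^{s\Delta}\bk\|_2^2\,ds\le C\|\bk\|_{H^{-1}}^2\le C\Lambda$. Let $\mathsf g_s$ be the Gaussian kernel and $\alpha=1/(2d)$. H\"older's inequality gives
\[
|\nabla\rho|\le\rho^{1-\alpha}\Big(\big(\mathsf g_s|\nabla\log\mathsf g_s|^{1/\alpha}\big)*(1+|\Sigma|)\Big)^\alpha\le C\rho\,s^{-3/4}.
\]
So $|\nabla l|\le Cs^{-3/4}$, which is integrable in $s$. We conclude that
\begin{equation}\label{fisher}
\iint_{\mathcal O}\rho\big(|\nabla Y|^2+|\nabla l|^2\big)\le C_\delta.
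\end{equation}

Let $L=\log(\Lambda'/\Lambda)\to\infty$. Choose a smooth $\beta:\R\to[0,1]$ with $\beta=0$ below $\log\Lambda$, $\beta=1$ above $\log\Lambda'$, and $|\beta'|+|\beta''|\le C/L$. Choose a smooth, concave, nondecreasing function $\omega\le2\delta$ with $\omega(q)=q$ for $q\le\delta$. Apply \eqref{bellman} with
\[
\Psi=\beta(l)\,q+(1-\beta(l))\,\omega(q).
\]
Then $\Psi_{YY}\le0$. The derivatives $\Psi_{Yl}$, $\Psi_l$ and $\Psi_{ll}$ vanish outside $\mathcal O$ and are bounded by $C/L$.

At $s=1$ we have $\rho\le C\le\Lambda$, so $\Psi\le2\delta$. For all $s$ we have $\Psi\ge-q_-$, and $\Psi=q$ where $\rho\ge\Lambda'$. Also $\rho\Psi$ is a Lipschitz function of $(\rho,\rho q)$ on the region $\rho\ge1$, $|q|\le C$, so $\int\rho\Psi$ is continuous at $s=0$. Integrating \eqref{bellman} over $(0,1)$ and using \eqref{fisher}, we obtain
\[
\int_{\{|\Sigma|\ge\Lambda'\}}g_+-\int g_-\le C\delta+\frac{C_\delta}L.
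\]
Letting $\eps\to0$ and then $\delta\to0$ proves \eqref{frozen}.

Now let $\{\eta_i\}$ be a finite smooth partition of unity subordinate to balls $B_r(x_i)$. Each $\eta_i\Sigma$ satisfies the same kind of bounds as $\Sigma$. Apply \eqref{frozen} to $\eta_i\Sigma$ at the point $x_i$, with $\sqrt{\Lambda\Lambda'}$ in place of $\Lambda'$. At a point where $|\Sigma|\ge\Lambda'$, either $\eta_i|\Sigma|\ge\sqrt{\Lambda\Lambda'}$ or $\eta_i\le\sqrt{\Lambda/\Lambda'}\to0$. On $B_r(x_i)$ we have $|\fm(x,\Sigma)-\fm(x_i,\Sigma)|\le\omega_0(r)|\Sigma|$, for a modulus of continuity $\omega_0$.

Along any subsequence for which the integrals $\int\eta_i|\Sigma|$ converge, we sum over $i$ and use $\int\fm(x,\Sigma)_-\to0$. This gives
\[
\limsup_{\eps\to0}\int_{\{|\Sigma|\ge\Lambda'\}}\fm(x,\Sigma)_+\le C\omega_0(r).
\]
Since $r$ is arbitrary, the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{AX} B.~Andrews and C.~Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, arXiv:1808.09615.

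\bibitem{Bouchitte} G.~Bouchitt\'e, \emph{Singular perturbations of variational problems arising from a two-phase transition model}, Appl. Math. Optim., 21 (1990), pp.~289--314.

\bibitem{CL} A.~Chambolle and T.~Laux, \emph{Mullins--Sekerka as the Wasserstein flow of the perimeter}, Proc. Amer. Math. Soc., 149 (2021).

\bibitem{Chen} X.~Chen, \emph{Global asymptotic limit of solutions of the Cahn--Hilliard equation}, J. Differential Geom., 44 (1996), pp.~262--311.

\bibitem{CFV} M.~Cozzi, A.~Farina, and E.~Valdinoci, \emph{Gradient bounds and rigidity results for singular, degenerate, anisotropic partial differential equations}, Comm. Math. Phys., 331 (2014).

\bibitem{DGPR} G.~De~Philippis, L.~Gennaioli, A.~Pigati, and F.~Rindler, \emph{Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality}, arXiv:2609.34573.

\bibitem{DRP} A.~De~Rosa and A.~Pigati, \emph{Anisotropic min-max via phase transitions}, preprint (2025).

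\bibitem{EP} C.~Elbar and A.~Poiatti, \emph{Weak solutions and sharp interface limit of the anisotropic Cahn--Hilliard equation with disparate mobility and inhomogeneous potential}, arXiv:2502.11849.

\bibitem{FT} B.~Firester and R.~Tsiamis, \emph{The anisotropic Michael--Simon inequality}, arXiv:2608.31164.

\bibitem{FH} J.~Fischer and S.~Hensel, \emph{Weak-strong uniqueness for the Navier--Stokes equation for two fluids with surface tension}, Arch. Ration. Mech. Anal., 236 (2020).

\bibitem{FHLS} J.~Fischer, S.~Hensel, T.~Laux, and T.~M. Simon, \emph{A weak-strong uniqueness principle for the Mullins--Sekerka equation}, arXiv:2404.02682.

\bibitem{GR} L.~Gennaioli and F.~Rindler, \emph{Concentration phenomena and the Vanishing Mass Conjecture}, arXiv:2608.20899.

\bibitem{Glasner} K.~Glasner, \emph{A diffuse interface approach to Hele-Shaw flow}, Nonlinearity, 16 (2003).

\bibitem{HL} S.~Hensel and T.~Laux, \emph{A new varifold solution concept for mean curvature flow: Convergence of the Allen--Cahn equation and weak-strong uniqueness}, arXiv:2109.04233.

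\bibitem{HT} J.~E. Hutchinson and Y.~Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations, 10 (2000).

\bibitem{KL} M.~Kroemer and T.~Laux, \emph{The Hele--Shaw flow as the sharp interface limit of the Cahn--Hilliard equation with disparate mobilities}, Comm. Partial Differential Equations, 47 (2022), pp.~2444--2486.

\bibitem{LSU} T.~Laux, K.~Stinson, and C.~Ullrich, \emph{Diffuse-interface approximation and weak--strong uniqueness of anisotropic mean curvature flow}, European J. Appl. Math. (2025).

\bibitem{LV} P.-L. Lions and C.~Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I Math., 321 (1995).

\bibitem{Modica} L.~Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math., 38 (1985).

\bibitem{Stein69} E.~M. Stein, \emph{Note on the class $L\log L$}, Studia Math., 32 (1969).

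\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tolksdorf} P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations, 51 (1984).

\end{thebibliography}

\end{document}
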